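# Sharp limits on cavity control of chemical equilibria in general harmonic environments

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations indicate that a resonant cavity can redirect the flux between competing reaction pathways while leaving the equilibrium yield almost unchanged. The equilibrium half of this picture rests on perturbation theory for a few model potentials. Here, we replace it by rigorous bounds that hold for every confining potential energy surface, at any temperature and any solvent or light–matter coupling. The largest factor by which a cavity can raise an equilibrium population is $e^{\varepsilon}$, where $\varepsilon k_BT$ is the free-energy shift that the same cavity gives to a free particle. This constant is optimal, and it does not grow when arbitrarily many anharmonic molecules share the cavity. Above the crossover temperature we also obtain the optimal bound on the change of centroid free-energy barriers. For the triple well of Vinther, Cunha and Flick, whose kinetic branching ratio changes threefold, no population can rise by more than 0.3% and no such barrier can move by more than $0.0054\,k_BT$, at any cavity frequency. Finally, we bound the height of any narrow resonance in the yield and give a version of the yield bound with explicit electrons.

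## I. Introduction

Vibrational strong coupling (VSC) has been reported to change ground-state reaction rates [1], the ratio of competing products [2], and the position of a chemical equilibrium [3]. Quantum-dynamical models now produce sharp resonances in the rate [4,5].

Vinther, Cunha and Flick [6] recently extended these models to competing pathways. In their triple well, a resonant cavity moves the kinetic branching ratio from about 1:3 to 1:1. The equilibrium populations barely change and show no resonance. They obtained the latter from a second-order expansion of the mean force Gibbs state, and restricted the conclusion to their parameter regime. They left open which mechanisms survive for more complex surfaces and stronger couplings.

Other results point in the same direction under other restrictions. The classical potential of mean force is unaffected by the cavity [7], and quantum corrections have been computed in harmonic models [8–10]. For two-level dipoles, the second-order free-energy correction is bounded by the variance of the total dipole [11]. In a model with harmonic vibrations, resonant changes of dispersion coefficients cancel on thermal averaging [12]. The closest nonperturbative results concern ground-state energies. Their shift is at most the free-particle self-energy [13], and Brorsen recently proved that it cannot increase with the cavity frequency at fixed coupling vector [14]. To our knowledge, no earlier work bounds finite-temperature yields for a general anharmonic molecule.

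Here, we derive such bounds without expanding in any coupling. Our main result is that two familiar harmonic expressions, for the free particle and for the parabolic barrier, are the exact extremal values over anharmonic surfaces.

Section II defines the model, and Sec. III states the two inequalities on which the analysis rests. Section IV presents the bounds, and Sec. V discusses their scope. Proofs are in the Supplementary Information. Our numerical values are evaluations of closed formulas; no simulations were performed.

## II. Theory

### A. Model and effective harmonic environment

We set $\hbar=1$. The *molecule* has mass-weighted coordinates $x\in\mathbb R^d$ and a potential energy surface (PES) $V(x)$. We assume only that $V$ is continuous and bounded below, with $\int e^{-\beta V}dx<\infty$. Its dipole $\mu(x)$ along the cavity polarization may be nonlinear, with

$$|\nabla\mu|^2\le 1/M .$$

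The model of Ref. 6 has $x=\sqrt M R$ and $\mu=R$.

A solvent with spectral density $J_0$, possibly zero, couples to $\mu$. Further baths may couple to other continuous functions of $x$. All baths are of Caldeira–Leggett form, include the counterterm, and have finite reorganization energy [15].

The *ensemble* consists of all other matter in the cavity. It has any number of coordinates $Y$, an arbitrary potential of the same class, and its own baths. It interacts with the molecule only through the cavity, so directly interacting neighbors are counted as part of the molecule. Nuclei are treated as distinguishable. The Hamiltonian is

$$H=H_{\rm mol}+H_{\rm ens}+\sum_m\Big[\frac{p_m^2}{2}+\frac{\omega_m^2}{2}\Big(q_m+\sqrt{\tfrac{2}{\omega_m}}\,\eta_m\big[\mu(x)+B_m(Y)\big]\Big)^2+H^{\rm CL}_m\Big].\tag{1}$$

Here $H_{\rm mol}$ and $H_{\rm ens}$ include their baths, and $H_m^{\rm CL}$ describes the loss of mode $m$. The continuous function $B_m$ is the ensemble dipole seen by that mode.

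Thermal averages are integrals over closed paths $x(\tau)$, $0\le\tau\le\beta$. Write $\nu_n=2\pi n/\beta$ and $f_n=\beta^{-1}\int_0^\beta f(\tau)e^{i\nu_n\tau}d\tau$. Integrating out a harmonic environment coupled to $f$ gives the weight $e^{-S_K[f]}$ [15], where

$$S_K[f]=\beta\sum_{n\ge1}K(\nu_n)|f_n|^2,\qquad K(\nu)=\frac2\pi\int_0^\infty\frac{J(\omega)}{\omega}\frac{\nu^2}{\omega^2+\nu^2}\,d\omega .\tag{2}$$

We denote the solvent kernel by $K_0$, the sum of the cavity kernels by $K_c$, and $S_{K_c}$ by $S_c$. One mode of frequency $\omega_c$, coupling $\eta_c$ and Markovian loss rate $\alpha$ has

$$K_c(\nu)=M\Omega^2\,\frac{\nu^2+\alpha\nu}{\nu^2+\alpha\nu+\omega_c^2},\qquad \Omega^2=\frac{2\eta_c^2\omega_c}{M}.\tag{3}$$

For one harmonic coordinate with a linear dipole, $\Omega$ is the lossless single-molecule Rabi splitting.

### B. Observables and coupling parameters

As in Ref. 6, a chemical species is a region $A$ of configuration space. Its yield is the thermal expectation of the projector onto $A$, denoted $P_A$ inside the cavity and $P_A^0$ outside.

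Let $\langle\cdot\rangle_K$ be the path average for the molecule alone, with kernel $K$ acting on $\mu$. The subscripts 0 and 1 stand for $K_0$ and $K_0+K_c$. With $1_A$ the indicator of $x(0)\in A$,

$$P_A=\frac{\langle 1_A\,W[\mu]\rangle_0}{\langle W[\mu]\rangle_0},\qquad W[f]=\frac{\big\langle e^{-\sum_mS_m[f+B_m]}\big\rangle_{\rm ens}}{\big\langle e^{-\sum_mS_m[B_m]}\big\rangle_{\rm ens}} .\tag{4}$$

Here $S_m$ is the action of mode $m$, and $\langle\cdot\rangle_{\rm ens}$ is the cavity-free ensemble average.

Our bounds involve two numbers, neither of which depends on the PES or on the ensemble:

$$\varepsilon=\sum_{n\ge1}\ln\Big[1+\frac{K_c(\nu_n)}{M\nu_n^2+K_0(\nu_n)}\Big],\qquad \sigma=\sum_{n\ge1}\frac{K_c(\nu_n)}{M\nu_n^2+K_0(\nu_n)} .\tag{5}$$

The quantity $\varepsilon/\beta$ is the cavity-induced free-energy shift of a free particle of mass $M$ in the same solvent. For Eq. (3), the sums $\sum_{n\ge1}\nu_n^{-2}=\beta^2/24$ and $\sum_{n\ge1}(\nu_n^2+\omega_c^2)^{-1}\le\beta/4\omega_c$ give

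$$\varepsilon\le\sigma\le\sum_{n\ge1}\frac{K_c(\nu_n)}{M\nu_n^2}\le\min\Big\{\frac{\beta^2\Omega^2}{24},\ \Big(1+\frac{\alpha}{\nu_1}\Big)\frac{\beta\eta_c^2}{2M}\Big\}.\tag{6}$$

## III. Methodology

We use one inequality to remove the PES and a second to remove the ensemble.

The first says that no potential lets the dipole fluctuate along the path more than it does for a free particle. Put $D_n=M\nu_n^2+K(\nu_n)$. For every real trigonometric polynomial $h$ with zero mean,

$$\Big\langle e^{\int_0^\beta h\mu\,d\tau}\Big\rangle_K\le\exp\Big(\beta\sum_{n\ge1}\frac{|h_n|^2}{D_n}\Big).\tag{7}$$

This is a Gaussian domination bound of the kind introduced for lattice models by Fröhlich, Simon and Spencer [16]. In Sec. S2 we prove it for nonlinear dipoles and arbitrary baths, using Davies' exponential weights [17]. It implies, for $0\le b_n<D_n$,

$$\Big\langle e^{\beta\sum_{n\ge1}b_n|\mu_n|^2}\Big\rangle_K\le\prod_{n\ge1}\Big(1-\frac{b_n}{D_n}\Big)^{-1}.\tag{8}$$

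The second inequality says that the ensemble can weaken the cavity action on any path, but can neither strengthen it nor reverse its sign (Sec. S3):

$$e^{-S_c[f]}\le W[f]\le1 .\tag{9}$$

Its upper half is a diamagnetic inequality. It relies on the dipole self-energy in Eq. (1).

## IV. Results and Discussions

### A. PES-independent limits

#### 1. Equilibrium yields

Apply Eq. (9), and then Eq. (8) with $K=K_0+K_c$ and $b_n=K_c(\nu_n)$:

$$P_A\le\frac{P_A^0}{\langle e^{-S_c}\rangle_0}=P_A^0\,\langle e^{S_c}\rangle_1\le e^{\varepsilon}P_A^0 .$$

Section S4 supplies the opposite inequality. Thus, for every PES, every ensemble and every region with $\ell=\ln(1/P_A^0)<\infty$,

$$\boxed{\ -\sigma\big(1+\sqrt{2\ell}+\ell\big)\le\ln\frac{P_A}{P_A^0}\le\varepsilon\ }\tag{10}$$

The upper bound, applied to $A$ and to its complement, gives $|P_A-P_A^0|\le1-e^{-\varepsilon}$. For the equilibrium constant between two regions, with $\ell$ referring to the less populated one,

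$$\Big|\ln\frac{P_A}{P_{A'}}-\ln\frac{P^0_A}{P^0_{A'}}\Big|\le\sigma\big(1+\sqrt{2\ell}+\ell\big).\tag{11}$$

Linear growth in $\ell$ is unavoidable. The cavity narrows the Gaussian distribution in a harmonic well, and so depletes its far tails by a factor $e^{-c\ell}$ with $c>0$.

The upper bound is optimal for every solvent, cavity and temperature:

$$\boxed{\ \sup_{V,\,A}\ \frac{P_A}{P_A^0}=e^{\varepsilon}\ }\tag{12}$$

The supremum is approached by one-dimensional double wells with a stiff well $A$ and a distant soft well (Sec. S4). The preference for narrow wells noticed in Ref. 6 is therefore the extremal mechanism.

For the parameters of Ref. 6, Eq. (6) gives $\sigma<2.99\times10^{-3}$ at every cavity frequency (Sec. S8). No redesign of the PES can then raise a population by 0.3% of its value. An equilibrium constant between two species that each hold at least 10% of the population changes by less than 1.7%. The same limit applies to the ratio of forward and backward rate constants in a two-state rate equation, which gives a check on rates fitted to dynamical simulations.

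#### 2. Free-energy barriers and competing pathways

A barrier region has a small population, so Eq. (10) is weakest there. The centroid $\bar x=\beta^{-1}\int_0^\beta x\,d\tau$ admits a uniform bound. Up to a constant, the cavity changes the centroid free-energy surface by

$$\Delta F(\bar x)=-\beta^{-1}\ln\langle W\,|\,\bar x\rangle_0 .$$

Suppose that $\mu$ is linear with $|\nabla\mu|^2=1/M$, and that $J_0$ is the molecule's only bath. Suppose also that $V+\omega_b^2|x|^2/2$ is convex for some $0<\omega_b<2\pi/\beta$. This means that the temperature exceeds the crossover temperature of the most strongly curved barrier. Then, for every $\bar x$ and every ensemble,

$$\boxed{\ 0\le\beta\,\Delta F(\bar x)\le\varepsilon_b=\sum_{n\ge1}\ln\Big[1+\frac{K_c(\nu_n)}{M(\nu_n^2-\omega_b^2)+K_0(\nu_n)}\Big]\ }\tag{13}$$

No barrier on this surface changes by more than $\varepsilon_bk_BT$, and piecewise parabolic double wells come arbitrarily close to this value (Sec. S5). The determinant in Eq. (13) is that of Wolynes' parabolic barrier [18]; for harmonic treatments in a cavity see Ref. 9. Here it bounds the fully anharmonic problem.

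In centroid transition-state theory [19], a rate is proportional to the centroid density on a fixed dividing surface, divided by its integral over the reactant region. Rates and branching ratios in that theory therefore change by factors between $e^{-\varepsilon_b}$ and $e^{\varepsilon_b}$.

The surfaces of Ref. 6 satisfy the hypotheses, and $e^{\varepsilon_b}<1.0054$. The triple-well rates reported there change by factors of about 2.6 and 0.86. That selectivity cannot be explained by a change in the centroid free-energy landscape.

Kinetic yields obey no bound in terms of $\varepsilon$, as an elementary Purcell limit shows. Take a golden-rule master equation on finitely many levels, with initial level $i$ and an absorbing product level $l$. Assume that $R_{il}\ne0$ and that no other transition out of $i$ has the frequency $\omega_c=|E_i-E_l|>0$. Let $\alpha\to0$ with $\eta_c^2\propto\alpha^3$ and $J_0\propto\alpha^3$. The rate from $i$ to $l$ scales as $\eta_c^2/\alpha\propto\alpha^2$, and all other rates out of $i$ are $O(\alpha^3)$. The kinetic yield of $l$ tends to one while $\varepsilon\to0$.

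### B. Environment-driven effects

#### 1. Absence of narrow resonances

Consider one cavity mode and let $u=\ln\omega_c$. Assume that at every $\nu_n$

$$(\partial_uK_c)^2\le\Lambda K_c^2,\qquad|\partial_u^2K_c|\le\Lambda K_c .\tag{14}$$

Equation (3) satisfies this with $\Lambda=1$ at fixed $\eta_c$ and $\alpha$. The frequency-dependent loss rate of Ref. 6 gives $\Lambda\le1.02$.

If an ensemble is present, assume $|\nabla\mu|^2+|\nabla B|^2\le1/M_t$. Define the collective parameter $\varepsilon_t$ by Eq. (5) with $M\to M_t$ and $K_0\to0$. Then (Sec. S6)

$$\boxed{\ \Big|\frac{\partial^2P_A}{\partial u^2}\Big|\le\begin{cases}\Lambda(\varepsilon+8\varepsilon^2)&\text{without an ensemble,}\\[2pt]12\,\Lambda\,\sigma\,e^{2\varepsilon_t}&\text{with an ensemble.}\end{cases}\ }\tag{15}$$

A narrow feature in the yield must therefore have a height that vanishes as the square of its width, however sharp the molecular and cavity lines are.

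For the triple well of Ref. 6, compare the yield at any $\omega_c$ with the mean of the yields at $\omega_ce^{\pm0.1}$. By Eq. (15), they differ by less than $1.6\times10^{-5}$.

#### 2. Collective coupling and spectator modes

Equations (10) and (13) contain only the single-molecule coupling. For $N$ equally coupled molecules, put $\Omega_R=\sqrt N\,\Omega$. Equation (6) then gives

$$|P_A-P_A^0|\le\frac{\beta^2\Omega_R^2}{24N}.$$

If all molecules interact directly, Eq. (10) can be applied to the whole sample, with $\varepsilon_t$ in place of $\varepsilon$. For $\Omega_R=100\ {\rm cm^{-1}}$ at 300 K this gives $\varepsilon_t<0.01$, even near a phase transition. In both statements $\Omega$ is set by the largest dipole gradient, so it includes all infrared-active bands.

Modes with different polarizations can be included if every dipole component obeys the gradient bound. Equation (9) holds with the same proof. Jensen's inequality and Eq. (S5), applied to each mode, then give $\ln(P_A/P_A^0)\le\sum_nK_c(\nu_n)/M\nu_n^2$.

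Reference 6 also considers a spectator mode $Q$ of frequency $\omega_Q$, coupled to $R$ with strength $c_Q$. The total dipole is $\eta_RR+\eta_QQ$. Equations (10), (11) and (13) remain valid if the spectator is included in $K_0$ and $K_c$ is multiplied by $(|\eta_R|+|\eta_Qc_Q|/\omega_Q^2)^2$ (Sec. S3). The limit of 0.3% becomes 0.35%, for any orientation of the dipoles.

#### 3. Explicit electrons

A single PES omits the electronic response to the field. Now let both the molecule and the ensemble consist of confined electrons and nuclei, with Coulomb interactions within each, the correct exchange symmetry, and finite partition functions. No Born–Oppenheimer approximation is made.

The molecular dipole is $\mu=\sum_iZ_i\,\mathbf e\cdot\mathbf r_i$, and $1/M=\sum_iZ_i^2/m_i$. Take finitely many lossless modes, with Hamiltonian

$$\tfrac12\sum_j\big[p_j^2+\omega_j^2(q_j-a_j\mu-B_j)^2\big].$$

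Define $\Omega^2=\sum_ja_j^2\omega_j^2/M$ and $\bar\omega^2=\sum_ja_j^2\omega_j^2/\sum_ja_j^2$. For every region $A$ and every ensemble (Sec. S7),

$$\boxed{\ |P_A-P_A^0|\le7\varepsilon_e,\qquad\varepsilon_e=\frac{\beta\Omega^2}{4\bar\omega}\coth\frac{\beta\bar\omega}{2}\ }\tag{16}$$

When $N$ molecules fill one mode, $\sqrt N\,\Omega$ is of the order of the electronic plasma frequency. Taking 20 eV for it, with $\omega_c=0.15$ eV and $T=300$ K, gives $\varepsilon_e\approx2.6\times10^4/N$. For $N=10^{10}$ the bound is about $2\times10^{-5}$.

## V. Conclusion

We have determined how much a cavity can raise an equilibrium population, as an exact supremum over all potential energy surfaces. Above the crossover temperature, we have done the same for centroid free-energy barriers. Neither limit is amplified by other molecules in the cavity, and the yield admits no narrow resonance of appreciable height. These results turn the equilibrium observation of Ref. 6 into a quantitative statement valid at any coupling.

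Optimality is claimed for Eqs. (12) and (13), but not for the constants in the other bounds. All results assume thermal equilibrium and the dipole approximation with its self-energy term. They also assume the same matter Hamiltonian inside and outside the cavity, which excludes electrostatic interactions with the mirrors [20]. A measured shift beyond these limits would indicate that one of these assumptions fails, or that more modes or more directly interacting molecules are involved than were counted.

# Supplementary Information

## S1. Finite baths and a trace inequality

A bath of finitely many oscillators coupled to $f$ has potential $\frac12\sum_j\omega_j^2(q_j-a_jf)^2$ and kernel

$$K(\nu)=\sum_ja_j^2k_j(\nu),\qquad \frac1{k_j(\nu)}=\frac1{\nu^2}+\frac1{\omega_j^2}.\tag{S1}$$

It suffices to prove Eqs. (7) and (9) for such baths. To see this, approximate the finite measure $2J(\omega)d\omega/\pi\omega$ weakly by finitely supported measures of the same mass. The kernels are uniformly bounded and converge pointwise. Since $\sum_n|f_n|^2<\infty$, the actions converge on every continuous path. The weights $e^{-S}$ are at most one, so normalizations converge by dominated convergence. Upper bounds on averages of nonnegative functions then pass to the limit by Fatou's lemma.

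Next, let $T$ be an m-sectorial operator whose real part, in the sense of forms, has discrete spectrum $E_1\le E_2\le\dots$. For every Schatten norm,

$$\|e^{-tT}\|_p\le\|e^{-t\,{\rm Re}\,T}\|_p .\tag{S2}$$

This is known for matrices [21], and we include a proof. Let $v(t)$ be the volume spanned by $e^{-tT}\psi_1,\dots,e^{-tT}\psi_k$. If $\phi_1,\dots,\phi_k$ is an orthonormal basis of their span, the variational principle gives

$$\dot v/v=-\sum_{i\le k}{\rm Re}\langle\phi_i,T\phi_i\rangle\le-\sum_{i\le k}E_i .$$

Hence the product of the $k$ largest singular values of $e^{-tT}$ is at most $\prod_{i\le k}e^{-tE_i}$, for every $k$. By Weyl's majorization lemma [22], the sums of $p$th powers are ordered in the same way.

## S2. Gaussian domination

Take all baths finite, and absorb those not coupled to $\mu$ into $x$. The Hamiltonian $H$ is then a Schrödinger operator in $X=(x,q)$, with potential $V+\frac12\sum_j\omega_j^2\xi_j^2$ and $\xi_j=q_j-a_j\mu$. Its partition function $Z$ is finite by the Golden–Thompson inequality [22].

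We need two facts. First, a translation of $q$ shows that $H_w=H-\sum_jw_j\xi_j$ is unitarily equivalent to $H-\sum_jw_j^2/2\omega_j^2$. Second, if $F$ is bounded and $|\nabla F|\le\kappa$, then

$${\rm Re}\,(e^{-F}H_we^{F})=H_w-\tfrac12|\nabla F|^2\ge H_w-\tfrac12\kappa^2 .$$

For an integer $p$ and $\delta=\beta/p$, Eq. (S2) therefore gives

$$\|e^{-F}e^{-\delta H_w}e^{F}\|_p\le Z^{1/p}\exp\Big[\frac\delta2\Big(\kappa^2+\sum_j\frac{w_j^2}{\omega_j^2}\Big)\Big].\tag{S3}$$

Let $\varphi_0$ and $\varphi_j$ ($j\ge1$) be real trigonometric polynomials with zero mean. Put $w_0=\dot\varphi_0$ and $w_j=\dot\varphi_j$. On the time slice ending at $\tau_i=i\delta$, use the values $w_j(\tau_i)$ and

$$F_i(X)=\varphi_0(\tau_i)\mu(x)+\sum_j\varphi_j(\tau_i)q_j,\qquad\kappa_i^2=\frac{\varphi_0(\tau_i)^2}{M}+\sum_j\varphi_j(\tau_i)^2 .$$

Truncate each $F_i$ at $\pm C$, which does not increase its gradient. Multiply the $p$ operators in Eq. (S3), and bound the trace by Hölder's inequality. Write the trace with the Feynman–Kac formula, and remove the truncation by Fatou's lemma. The result is

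$$\Big\langle\exp\sum_i\Big[F_i(X(\tau_i))-F_i(X(\tau_{i-1}))+\sum_jw_j(\tau_i)\int_{\tau_{i-1}}^{\tau_i}\xi_j\,d\tau\Big]\Big\rangle_K\le\exp\Big[\frac\delta2\sum_i\Big(\kappa_i^2+\sum_j\frac{w_j(\tau_i)^2}{\omega_j^2}\Big)\Big].$$

Sum by parts and let $p\to\infty$. On every continuous closed path, the exponent on the left tends to

$$\int_0^\beta\Big[-w_0\mu-\sum_jw_jq_j+\sum_jw_j\xi_j\Big]d\tau=-\int_0^\beta\Big(w_0+\sum_ja_jw_j\Big)\mu\,d\tau .$$

By Parseval's identity and Eq. (S1), the exponent on the right tends to

$$\beta\sum_{n\ge1}\Big[\frac{|w_{0,n}|^2}{M\nu_n^2}+\sum_j\frac{|w_{j,n}|^2}{k_j(\nu_n)}\Big].\tag{S4}$$

Choose $w_{0,n}=-M\nu_n^2h_n/D_n$ and $w_{j,n}=-a_jk_j(\nu_n)h_n/D_n$. Then $w_0+\sum_ja_jw_j=-h$, and Eq. (S4) equals $\beta\sum_n|h_n|^2/D_n$. Fatou's lemma proves Eq. (7).

Now let finitely many $h_n$ be independent complex Gaussian variables with mean square $b_n/\beta$. Averaging both sides of Eq. (7) over them gives Eq. (8) for finitely many modes. Monotone convergence gives the general case.

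Finally, put $S=\beta\sum_nb_n|\mu_n|^2$ and $r=\sum_nb_n/D_n<\infty$, for any $b_n\ge0$. Equation (8) and $\prod_n(1-t_n)\ge1-\sum_nt_n$ imply

$$\langle e^{tS}\rangle_K\le\frac1{1-tr}\quad(0\le tr<1),\qquad\langle S\rangle_K\le r,\qquad\langle S^2\rangle_K\le8r^2 .\tag{S5}$$

The second bound follows from $t\to0$. The third follows from $t=1/2r$ and $e^s\ge1+s^2/2$.

## S3. Elimination of the ensemble

**Upper bound.** Let $H(s)$ be the Hamiltonian of the ensemble and the field when $\mu$ is replaced by a constant $s$. A translation of the field oscillators shows that all $H(s)$ are unitarily equivalent.

Let $f$ take the values $s_1,\dots,s_p$ on $p$ equal time slices. Hölder's inequality gives

$$W[f]=\frac{{\rm Tr}\prod_ie^{-\beta H(s_i)/p}}{{\rm Tr}\,e^{-\beta H(0)}}\le\frac{\prod_i\big({\rm Tr}\,e^{-\beta H(s_i)}\big)^{1/p}}{{\rm Tr}\,e^{-\beta H(0)}}=1 .$$

Dominated convergence in Eq. (4) extends this to continuous $f$.

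**Lower bound.** Let $\langle\cdot\rangle'$ be the ensemble average reweighted by $e^{-\sum_mS_m[B_m]}$, and let $S_m(\cdot,\cdot)$ be the bilinear form of $S_m$. Then

$$W[f]=e^{-S_c[f]}\big\langle e^{-2\sum_mS_m(f,B_m)}\big\rangle'.$$

The exponent is integrable, because $|S_m(f,B_m)|^2\le S_m[f]\,S_m[B_m]$. The reweighted measure is invariant under shifts of $\tau$, and the exponent is linear in the nonzero Fourier modes of $B_m$. Its mean therefore vanishes, and Jensen's inequality completes Eq. (9).

**Spectator mode.** Let $K_Q$ be the kernel of the spectator's own bath and $\zeta_n=\nu_n^2+K_Q(\nu_n)$. At frequency $\nu_n$, the spectator's action is proportional to

$$\zeta_n|Q_n|^2+\omega_Q^2\,|Q_n+c_QR_n/\omega_Q^2|^2 .$$

Completing the square shows that $Q_n'=Q_n+c_QR_n/(\omega_Q^2+\zeta_n)$ is a damped oscillator independent of $R$. The remainder is the spectator's contribution to $K_0$. The cavity couples to $f+\eta_QQ'$, where

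$$f_n=\Big(\eta_R-\frac{\eta_Qc_Q}{\omega_Q^2+\zeta_n}\Big)R_n .$$

Count $Q'$ as part of the ensemble. Equation (9) applies, and $S_c[f]\le(|\eta_R|+|\eta_Qc_Q|/\omega_Q^2)^2S_c[R]$. The bounds (10), (11) and (13) use no property of $W$ other than Eq. (9).

## S4. Equilibrium yields

### S4.1 Lower bound

Equation (9) and Jensen's inequality give

$$e^{-\langle S_c|A\rangle_0}\le\langle W|A\rangle_0\le1 .\tag{S6}$$

For $0<v<1$, Jensen's inequality and Eq. (S5) give

$$e^{v\langle S_c|A\rangle_0/\sigma}\le\frac{\langle e^{vS_c/\sigma}\rangle_0}{P_A^0}\le\frac{e^\ell}{1-v}.$$

Use $-\ln(1-v)\le v+v^2/[2(1-v)]$ and choose $v=\sqrt{2\ell}/(1+\sqrt{2\ell})$, or let $v\to0$ if $\ell=0$. This yields

$$\langle S_c|A\rangle_0\le\sigma\big(1+\sqrt{2\ell}+\ell\big).$$

Since $P_A/P_A^0=\langle W|A\rangle_0/\langle W\rangle_0$ and $\langle W\rangle_0\le1$, the lower bound in Eq. (10) follows. The left side of Eq. (11) equals $|\ln\langle W|A\rangle_0-\ln\langle W|A'\rangle_0|$, so Eq. (S6) proves that bound as well.

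### S4.2 Optimality

Take no ensemble, $\mu=R$, $A=\{R<0\}$ and

$$V_L(R)=\min\Big\{\tfrac12k_1(R+L)^2+E,\ \tfrac12k_2(R-L)^2\Big\}.$$

Write a path starting in $A$ as $R(\tau)=-L+s+y(\tau)$, where $s<L$ and $y$ is a Brownian bridge. The action $S_K$ depends only on $y$. As $L\to\infty$, the potential along each such path becomes that of the left well.

With $k=\min(k_1,k_2)$, the path weight is bounded, uniformly in $L$, by a constant times

$$\exp\big[-\tfrac12\beta k\,(|s|-\max|y|)_+^2\big].$$

Its integral over $s$ is $2\max|y|$ plus a constant, which has finite mean. By dominated convergence, the weight of $A$ tends to $e^{-\beta E}z_K(k_1)$. Likewise, the weight of its complement tends to $z_K(k_2)$. Here

$$z_K(k)\propto k^{-1/2}\prod_{n\ge1}\frac{M\nu_n^2}{M\nu_n^2+K(\nu_n)+k}$$

is the partition function of the damped oscillator.

Define $\varepsilon(k)$ by adding $k$ to the denominator in Eq. (5). In the limit, the cavity multiplies the odds of $A$ by $e^{\varepsilon(k_2)-\varepsilon(k_1)}$. This factor tends to $e^\varepsilon$ as $k_2\to0$ and $k_1\to\infty$. The offset $E$ fixes $P_A^0$ at any chosen value in $(0,1)$, so

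$$\frac{P_A}{P_A^0}\to\frac{e^\varepsilon}{1+(e^\varepsilon-1)P_A^0}.$$

Letting $P_A^0\to0$ proves Eq. (12).

## S5. Centroid free energy

Put $\tilde V=V+\omega_b^2|x|^2/2$, and write $x=\bar x+y$ with $y$ of zero mean. At fixed $\bar x$, the path measure with kernel $K$ is proportional to $\Phi(y)\,d\gamma(y)$, where

$$\Phi(y)=\exp\Big(-\int_0^\beta\big[\tilde V(\bar x+y)-\tilde V(\bar x)\big]d\tau\Big).$$

The Gaussian measure $\gamma$ has action $\beta\sum_{n\ge1}[(\nu_n^2-\omega_b^2)|y_n|^2+K(\nu_n)|\mu_n|^2]$. It exists because $\omega_b<\nu_1$. Convexity of $\tilde V$ makes $\Phi$ log-concave and at most one.

Completing the square gives

$$\int e^{\int h\mu}\,\Phi\,d\gamma=\exp\Big(\beta\sum_{n\ge1}\frac{|h_n|^2}{D_n-M\omega_b^2}\Big)\,g(v),\qquad g(v)=\int\Phi(y+v)\,d\gamma(y),$$

where $v$ is a trigonometric polynomial with zero mean.

Marginals of log-concave functions are log-concave [23]. Applying this to finitely many Fourier modes, and passing to the limit by bounded convergence, shows that $g$ is log-concave. It is also invariant under time shifts of $v$. The average of sufficiently many equally spaced shifts of $v$ is zero, so $g(v)\le g(0)$.

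Thus Eqs. (7) and (8) hold at fixed centroid, with $D_n$ replaced by $D_n-M\omega_b^2$. In particular $\langle e^{S_c}|\bar x\rangle_1\le e^{\varepsilon_b}$. Together with Eq. (9), this gives $e^{-\varepsilon_b}\le\langle W|\bar x\rangle_0\le1$, which is Eq. (13).

For optimality, take no ensemble and $V=-M\omega_b^2R^2/2$ on $|R|\le L$. Continue it with matching slope by parabolic wells of spring constant $k$. The minima lie at distance $M\omega_b^2L/k$ from the junctions.

As $L\to\infty$, each path centered on the barrier top or on a minimum sees an exact parabola. Since $\Phi\le1$, bounded convergence gives $\beta\Delta F\to\varepsilon_b$ at the barrier and $\beta\Delta F\to\varepsilon(k)$ at the minima. The difference tends to $\varepsilon_b$ as $k\to\infty$.

## S6. Dependence on the cavity frequency

Rescale $u$ so that $\Lambda=1$, and denote its derivatives by primes. Write $S=S_c$. On every path $|S'|\le S$ and $|S''|\le S$, which also justifies differentiating under the averages.

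### S6.1 Single molecule

Differentiating Eq. (4) twice gives

$$P_A''=-\big\langle(1_A-P_A)S''\big\rangle_1+\big\langle(1_A-P_A)(S'-\langle S'\rangle_1)^2\big\rangle_1 .$$

Hence $|P_A''|\le\langle S\rangle_1+\langle S^2\rangle_1$. In Eq. (S5) we now have $r=\sum_nK_c/(M\nu_n^2+K_0+K_c)$. This is at most $\varepsilon$, because $t/(1+t)\le\ln(1+t)$. The first line of Eq. (15) follows.

### S6.2 Molecule in an ensemble

Let $\langle\cdot\rangle$ be the product of the two cavity-free averages, and put $g(t)=e^{-S[t\mu+B]}$. Then

$$P_A-P_A^0=I/Z,\qquad I=\langle(1_A-P_A^0)\,g(1)\rangle,\qquad Z=\langle g(1)\rangle .$$

Treating the molecule and the ensemble as one system, Eqs. (8) and (S5) give

$$Z\ge e^{-\varepsilon_t},\qquad|Z'|\le\varepsilon_tZ,\qquad|Z''|\le(\varepsilon_t+8\varepsilon_t^2)Z .$$

Expand $g(1)=g(0)+\partial_tg(0)+\int_0^1(1-t)\,\partial_t^2g\,dt$. The first term drops out of $I$ by independence. The second drops out by time-shift invariance of the ensemble.

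For the remainder, set $s=S[\mu]$, $y=S[t\mu+B]$ and $b=S(\mu,t\mu+B)$. Then

$$G:=\partial_t^2g=(4b^2-2s)e^{-y}.$$

By the Cauchy–Schwarz inequality, $|b|$, $|b'|$ and $|b''|$ are at most $\sqrt{sy}$. The product rule and maximization over $y\ge0$ give

$$\begin{aligned}|G|&\le s\max(2,4y)\,e^{-y}\le2s,\\ |G'|&\le s(2+10y+4y^2)\,e^{-y}\le6s,\\ |G''|&\le s(2+22y+22y^2+4y^3)\,e^{-y}\le24s .\end{aligned}$$

Since $\langle s\rangle\le\sigma$, we obtain $|I|\le\sigma$, $|I'|\le3\sigma$ and $|I''|\le12\sigma$. The quotient rule then yields

$$|P_A''|\le\sigma e^{\varepsilon_t}\big(12+7\varepsilon_t+10\varepsilon_t^2\big)\le12\,\sigma e^{2\varepsilon_t}.$$

### S6.3 The constant $\Lambda$

Return to $u=\ln\omega_c$. At fixed $\eta_c$, Eq. (3) gives $1/K_c\propto e^{-u}+e^{u-\phi}$, where $\phi=\ln(\nu^2+\alpha\nu)$. Let $\theta\in(0,1)$ be the relative weight of the second term, and put

$$m=-(1-\theta)+\theta(1-\phi'),\qquad\Theta=(1-\theta)+\theta(1-\phi')^2 .$$

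Then $K_c'/K_c=-m$ and $K_c''/K_c=2m^2-\Theta+\theta\phi''$. If $0\le\phi'\le1$, we have $m^2\le\Theta\le1$. Equation (14) therefore holds with $\Lambda=1+\sup|\phi''|$, which equals one for constant $\alpha$.

Reference 6 uses $\alpha=(1-e^{-\beta\omega_c})/\tau_c$. Here $0\le\alpha'\le\min(\alpha,0.37/\tau_c)$ and $|\alpha''|\le0.31/\tau_c$. Also $\phi'=\alpha'/(\nu+\alpha)$ and $\phi''=\alpha''/(\nu+\alpha)-\phi'^2$. With $\nu_1\tau_c>24$, this gives $|\phi''|<0.02$.

## S7. Explicit electrons

Path weights need not be positive for fermions, so we use analyticity in the coupling instead.

### S7.1 Complex coupling

Let $H_S$ be the molecular Hamiltonian, and let $H_B$ be that of the field and the ensemble with $\mu=0$. Their partition functions are $Z_S$ and $Z_B$. Put $\mathcal A=\sum_ja_jp_j$. The unitary $e^{i\mu\mathcal A}$ commutes with position projectors and transforms the full Hamiltonian into $H(1)$, where

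$$H(z)=H_S+H_B-z\,\mathcal A\sum_i\frac{Z_i\,\mathbf e\cdot\mathbf P_i}{m_i}+\frac{z^2\mathcal A^2}{2M}.$$

For real $s$ and $y$,

$${\rm Re}\,H(s+iy)=H(s)-t\mathcal A^2,\qquad t=y^2/2M .$$

If $y^2\Omega^2<\bar\omega^2$, the form $\frac12\sum_jp_j^2-t\mathcal A^2$ is positive definite. The real part then controls $\mathcal A^2$ and the molecular kinetic energy, since Coulomb potentials are infinitesimally form-bounded. On this strip $H(z)$ is a holomorphic family of closed sectorial forms, so $e^{-\beta H(z)}$ is holomorphic [24].

Apply Eq. (S2), undo the unitary transformation at the real coupling $s$, and use the Golden–Thompson inequality. This gives

$$\|e^{-\beta H(s+iy)}\|_1\le Z_S\,Z_B(t),\qquad Z_B(t)={\rm Tr}\,e^{-\beta(H_B-t\mathcal A^2)}.\tag{S7}$$

The last step uses that the partial trace over the field and the ensemble is independent of $\mu$, by translation of the $q_j$.

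### S7.2 Field fluctuations

Let $H_t=H_B-t\mathcal A^2$, $a^2=\sum_ja_j^2$ and $c=M\Omega^2$. A shift of the $p_j$ shows that $H_t-\lambda\mathcal A$ is unitarily equivalent to $H_t-\lambda^2\chi/2$, where $\chi=a^2/(1-2ta^2)$. Thus $\langle\mathcal A\rangle_t=0$, and the static susceptibility of $\mathcal A$ is $\chi$. Moreover $[\mathcal A,[H_t,\mathcal A]]=c$.

The Lehmann representation therefore defines a positive measure $dm(E)$ of mass $\chi$ and second moment $c$, for which

$$\beta\langle\mathcal A^2\rangle_t=\int\frac{\beta E}{2}\coth\frac{\beta E}{2}\,dm=\int\Big(1+2\sum_{n\ge1}\frac{E^2}{E^2+\nu_n^2}\Big)dm .$$

The integrand is concave in $E^2$, so Jensen's inequality gives

$$\beta\langle\mathcal A^2\rangle_t\le\sum_{n\in\mathbb Z}\frac{c}{\nu_n^2+\bar\omega^2-2tc}.\tag{S8}$$

This is the Falk–Bruch argument [25]. For one mode at $t=0$ and zero temperature, it reduces to the field bound of Ref. 14.

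The left side of Eq. (S8) is $\partial_t\ln Z_B(t)$. Integrating, and using $2\varepsilon_e=\sum_{n\in\mathbb Z}\Omega^2/(\nu_n^2+\bar\omega^2)$, we find

$$\frac{Z_B(t)}{Z_B}\le\prod_{n\in\mathbb Z}\Big(1-\frac{y^2\Omega^2}{\nu_n^2+\bar\omega^2}\Big)^{-1/2}\le(1-2y^2\varepsilon_e)^{-1/2}.\tag{S9}$$

This holds whenever $2y^2\varepsilon_e<1$, a condition that also places $z$ in the strip.

### S7.3 Bound on the yield

Let $\hat P_A$ be the projector onto $A$, and define

$$f(z)=\frac{{\rm Tr}\big[(\hat P_A-P_A^0)\,e^{-\beta H(z)}\big]}{Z_SZ_B}.$$

By Eqs. (S7) and (S9), $f$ is holomorphic with $|f|\le\sqrt3$ on the disc $|z|^2\le1/(3\varepsilon_e)$. Clearly $f(0)=0$. Also $f'(0)=0$, because the first-order term is proportional to $\langle\mathcal A\rangle_{t=0}$. For $\varepsilon_e\le1/7$, the Schwarz lemma gives $|f(1)|\le3\sqrt3\,\varepsilon_e$.

The Peierls–Bogoliubov inequality and Eq. (S8) give

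$${\rm Tr}\,e^{-\beta H(1)}\ge Z_SZ_B\,e^{-\beta\langle\mathcal A^2\rangle_{t=0}/2M}\ge Z_SZ_B\,e^{-\varepsilon_e}.$$

Hence $|P_A-P_A^0|\le3\sqrt3\,\varepsilon_e\,e^{\varepsilon_e}\le7\varepsilon_e$. For $\varepsilon_e>1/7$, Eq. (16) is trivial.

## S8. Parameter values

Reference 6 uses $M=1836$ and $\eta_c=0.1$ in atomic units, with $T=300$ K and $\tau_c=100$ fs. Its parabolas join with matching slopes, and every barrier has $\omega_b=866.02\ {\rm cm^{-1}}$. The spectator has $\omega_Q=1170\ {\rm cm^{-1}}$ and, in atomic units, $c_Q=2.2326\times10^{-5}$, $|\eta_Q|\le0.1$ and $|\eta_R|\le1$.

| Quantity | Value |
|---|---|
| $k_BT$ | $208.5\ {\rm cm^{-1}}$ |
| $\nu_1$ | $1310\ {\rm cm^{-1}}$ |
| Largest loss rate, $1/\tau_c$ | $53.1\ {\rm cm^{-1}}$ |
| $\eta_c^2/2M$ | $0.5977\ {\rm cm^{-1}}$ |
| $\bar\sigma=[1+1/(\nu_1\tau_c)]\,\beta\eta_c^2/2M\ge\sigma$ | $<2.99\times10^{-3}$ |
| $\bar\sigma/(1-\omega_b^2/\nu_1^2)\ge\varepsilon_b$ | $<5.32\times10^{-3}$ |
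| Factor multiplying $K_c$ with the spectator | $<1.165$ |
| $\Lambda(\varepsilon+8\varepsilon^2)$ | $<3.2\times10^{-3}$ |
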